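\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Scale-free Exponents and Small-world Properties in Neural Networks Organized by Spike Timing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations have suggested that spike timing dependent plasticity (STDP) turns a globally coupled neural network into a small-world, scale-free one when excitation and inhibition are balanced and the dynamics is critical. We prove that the strongest synapses acquire this structure in large, weakly coupled networks of identical noisy neurons, including noisy FitzHugh-Nagumo neurons, for any ratio of excitation to inhibition. The degree exponent is $\gamma=2-1/(1+\sqrt{1-\rho})$, where $\rho$ is the explicitly given correlation between two synapses that share a neuron. It always lies between $\sqrt2$ and $3/2$. Typical path lengths stay bounded as the network grows, and the clustering coefficient exceeds that of a random network by a power of the size. Neither balance nor criticality is required.
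\end{abstract}

\maketitle

The function of the brain depends on which of its many synapses are strong, and that pattern is itself shaped by the firing of the neurons. A basic question is how much of the resulting structure follows from the local rules of synaptic change alone.

Two properties are commonly used to describe such structure. A network is small-world if it combines short paths with much more clustering than a random network \cite{WS}, and scale-free if its degrees follow a power law. Both have been reported for functional networks of the human brain \cite{EGUILUZ}. A natural candidate for their origin is {\em spike timing dependent plasticity} (STDP), in which the order of two spikes decides whether a synapse grows or shrinks \cite{MARKRAM,BI}.

Shin and Kim \cite{SHIN} simulated $1{,}000$ globally coupled FitzHugh-Nagumo (FHN) neurons with multiplicative STDP. The strong synapses formed a small-world network with in-, out- and total-degree exponents near $1.7$, $1.4$ and $1.5$. They associated this with balanced excitation and inhibition and with self-organized criticality. Szirtes, Palotai and L\H{o}rincz \cite{SZIRTES} had proposed, also from simulations, that noise and STDP suffice for such structure. Later simulations explored the link with criticality \cite{MEISEL,HERNANDEZ}. Analytical studies have treated the diffusion of synaptic strengths \cite{KEMPTER}, the dynamics of motifs \cite{OCKER}, and averaging and mean-field limits \cite{ROBERT,HELSON}. Lynn, Holmes and Palmer \cite{LYNN} obtained an exact power law, but for connection strengths and from an explicit preferential growth rule. To our knowledge, neither a scale-free degree law nor the small-world property has been proved for spiking neurons with STDP.

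In this Letter, we prove both for the plasticity rule of Ref.~\cite{SHIN} and a general class of noisy neurons, and we compute the exponent. The proof reduces the interacting network, down to polynomially rare events, to a directed version of the thresholded Gaussian ensemble of Cantwell {\it et al.}\ \cite{CANTWELL}. They derived its degree distribution, which they described as heavy-tailed but not a power law. They also found vanishing transitivity and observed short paths numerically. We show that the ensemble has an exact limiting power law, bounded typical distances, and a regime in which the average local clustering tends to one. That a broad lognormal law looks locally like a power law is an old idea \cite{MONTROLL}, as is the generation of hubs by hidden node variables \cite{CALDARELLI}. Here the dynamics creates those variables and fixes the exponent.

We consider $N$ identical neurons. Each is a time-homogeneous Markov process with its own noise, driven by excitatory and inhibitory conductances $u=(g,\bar g)\in[0,1]^2$. The unit of time is the synaptic delay, and a {\em step} is an interval $(n,n+1]$. We assume the following, with constants $\Lambda<\infty$ and $0<\beta<1$.

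(N1) The number of spikes in a step is bounded.

(N2) From a given state, the laws of the trajectory over one step under inputs $u(\cdot)$ and $u'(\cdot)$ differ in total variation by at most $\Lambda\sup|u-u'|$.

(N3) For each constant input there is a probability law $\nu$ such that the state after one step has law at least $\beta\nu$, whatever the initial state.

(N4) For each constant input the stationary firing rate is positive, and a silent interval of any given length has positive probability.

An example is the noisy FHN neuron,
\begin{eqnarray}
\epsilon\dot v&=&v(v-a_0)(1-v)-w+I_{ext}\nonumber\\
&&+\,g(V-v)+\bar g(\bar V-v)+\xi_1,\\
\dot w&=&v-w-b_0+\xi_2,\nonumber
\end{eqnarray}
reflected at the boundary of a large disc. Here $\xi_1,\xi_2$ are independent white noises of any positive strength. A spike is recorded when $v\ge v_+$, provided that $v$ has visited a lower level $v_-$ since the last spike and a dead time $t_r<1$ has passed. The corresponding flag and clock are part of the state. The dead time gives (N1), and Girsanov's formula with Pinsker's inequality gives (N2). From any state, the diffusion can enter $\{v<v_-\}$ by time $1-t_r$ and remain there until time 1, ending with a density bounded below on a fixed ball. This resets flag and clock and gives (N3). It can also stay there for any length of time, or cross to $v_+$, which gives (N4).

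The neurons are coupled all-to-all through
\begin{equation}
g_i(t)=\frac1{N-1}\sum_{j\ne i}\ \sum_{t_j<t-1}G_{ij}(t_j)\,e^{-(t-1-t_j)/\tau},
\label{COND}
\end{equation}
where $t_j$ runs over the spikes of neuron $j$. The conductance $\bar g_i$ is the same sum with a constant $G_{inh}\ge0$ in place of $G_{ij}$. Every pair of spikes multiplies $G_{ij}$ by $1+W(t_i-t_j)$ at the time of the later spike, where
\begin{equation}
W(\Delta t)=\begin{cases}A_+e^{-\Delta t/\tau_+},&\Delta t>0,\\-A_-e^{\Delta t/\tau_-},&\Delta t<0,\end{cases}
\end{equation}
$W(0)=0$ and $0<A_\pm<1$. Values above $G_{max}$ are clipped. The initial strengths are uniform on $(0,G_{max}]$, and the initial states of the neurons are arbitrary. We put $U=\ln(1+W)$ and assume
\begin{equation}
D=-\int U(t)\,dt>0 .
\end{equation}
This holds whenever $A_+\tau_+\le A_-\tau_-$, as in Ref.~\cite{SHIN}.

The results depend on one number, computed from a single stationary neuron. By (N1)--(N3) its rate $r$ is continuous in the input. For small $G_{inh}$ we can therefore choose $u_0=(0,\bar g_0)$ with $\bar g_0=G_{inh}\tau r(u_0)$. At this input, let $S(\omega)$ be the power spectrum of the centered spike train. It is bounded and continuous, since (N3) makes correlations decay exponentially.

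The variance of the spike count grows at the rate $\chi=S(0)$, which is positive. To see this, let $f$ be the expected total excess of future spikes as a function of the state; it is bounded by (N3). The centered count plus $f$ is a martingale with variance $\chi$ per step. If $\chi$ vanished, the centered count would be bounded, contrary to (N4). With $\hat U$ the Fourier transform of $U$, define
\begin{gather}
Q=\int|\hat U|^2S^2\,\frac{d\omega}{2\pi},\qquad \sigma^2=Q+2D^2r^2\chi,\nonumber\\
\rho=\frac{D^2r^2\chi}{\sigma^2},\qquad
\alpha=\frac{\sqrt{1-\rho}}{1+\sqrt{1-\rho}} .
\label{RHO}
\end{gather}
Then $0<\rho<1/2$. Both ends can be approached: $\rho\to0$ as $D\to0$ with $Q$ bounded below, and $\rho\to1/2$ as the window is stretched in time, because $Q\le\sup S^2\int U^2$.

Write $\ell=\ln N$, and let $\varphi$ and $\Psi$ be the standard normal density and upper tail. Choose a connection probability $p=p_0N^{-\delta}$ with fixed $p_0>0$ and $0<\delta\le1$. Define $h$ by $\Psi(h)=p$, so that $h^2\simeq2\delta\ell$. The symbol $\simeq$ means that the ratio tends to one as $N\to\infty$, in probability where it is random. The functional network has a link $j\to i$ when $G_{ij}(t)>G_c$, where
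\begin{equation}
G_c=G_{max}\exp\left(-Dr^2t+h\sigma\sqrt t\,\right).
\label{GC}
\end{equation}
This threshold follows the common decay of the strengths. A variant with a constant threshold is treated at the end.

Our main result is the following. {\em There is a $G_*>0$, independent of $N$, such that for all fixed $G_{max},G_{inh}\le G_*$ and any time $t=t(N)$ with $\ell^{30}\le t\le N\ell^{-30}$, statements} (i)--(iii) {\em hold with probability tending to one.}

(i) The number of links is $\simeq pN^2$. If $\delta<1-\rho$, in particular if $\delta\le1/2$, all but $o(N)$ neurons have both incoming and outgoing links. If $\delta=1$, the number of neurons with a link is $N^{2\alpha+o(1)}$.

(ii) Let $\delta\ne1-\rho$. Consider the pairs $(i,j)$ in which $i$ has an outgoing link and $j$ an incoming one. All but a vanishing fraction of them are joined by a directed path of length at most
\begin{equation}
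L_0=3+\left\lfloor\frac{1-\delta\rho}{1-\delta+\delta\rho}\right\rfloor .
\label{L0}
\end{equation}
Let $C$ be the fraction of linked pairs among the neighbors of a neuron, ignoring directions, averaged over neurons with at least two neighbors. Let $C_{rand}$ be the link density among the connected neurons. Then
\begin{equation}
C/C_{rand}\ge p^{-\rho}.
\label{CLUST}
\end{equation}
Moreover $C\to1$ if $4\rho^2>(1-\rho)\max(\delta,1-\rho)$.

(iii) Let $k=k(N)\ge1$ be an integer with $\ln(k/Np)=o(\sqrt\ell)$. The number of neurons with in-degree at least $k$ is
\begin{equation}
N_k\simeq N\Psi\big(h\sqrt{1-2\alpha}\big)\,(Np)^\alpha\,\frac{\Gamma(k-\alpha)}{\Gamma(k)} .
\label{NK}
\end{equation}
The same holds for the out-degree, and for the total degree with an extra factor $2^\alpha$. Since $\Gamma(k-\alpha)/\Gamma(k)\sim k^{-\alpha}$, all three degree exponents equal
\begin{equation}
\gamma=1+\alpha=2-\frac1{1+\sqrt{1-\rho}}\in\left(\sqrt2,\tfrac32\right).
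\label{GAMMA}
\end{equation}

We begin the proof by showing that the network relaxes to a dispersed state. Below, $K$ and $c$ are positive constants independent of $N$, and lengths of time are rounded to integers. An event has {\em overwhelming probability} if it fails with probability $O(N^{-A})$ for every $A$. The inequalities (\ref{REF})--(\ref{DEC}) hold in this sense, simultaneously for all neurons and all times up to $N$.

Introduce $N$ independent stationary {\em reference} neurons with input $u_0$. Let $\Sigma_{ij}(m,n)$ be the sum of $U(t_i-t_j)$ over the pairs whose later spike lies in $(m,n]$. Let $\Sigma^0_{ij}(m,n)$ be the same sum for the reference neurons. By (N1), both change by at most $K$ in a step.

By (N3), a reference neuron can be generated from independent random variables, one per step, so that with probability $\beta$ the step ends in a state drawn from $\nu$ regardless of the past. Recompute each one-step increment of $\Sigma^0_{ij}$, and of the spike counts, after restarting the neurons from a fixed state $2\ell^2$ steps earlier and cutting $U$ off at lag $\ell^2$. With overwhelming probability the change is smaller than any power of $1/N$. We may thus treat these increments as a stationary sequence with range of dependence $3\ell^2$. Hoeffding's inequality, applied to $O(\ell^2)$ subsequences of independent terms, gives
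\begin{equation}
|\Sigma^0_{ij}(m,n)+Dr^2(n-m)|\le K\ell^2\sqrt{n-m}.
\label{REF}
\end{equation}

Because of the delay, the inputs during a step are known at its start, and the neurons make that step independently. Let $e(n)$ and $E(n)$ be the largest values of $|u_i-u_0|$ and of $g_i$ over all neurons during step $n$. We couple each neuron to its reference copy step by step, independently for different neurons. If the two states agree we couple the trajectories maximally, and otherwise we couple the final states maximally. Let $a_i(n)$ indicate that the states differ at time $n$, and $b_i(n)$ that the trajectories differ in step $n$. Given the past, (N2) and (N3) yield
\begin{align}
\mathbb E\,a_i(n+1)&\le(1-\beta)a_i(n)+\Lambda e(n),\nonumber\\
\mathbb E\,b_i(n)&\le a_i(n)+\Lambda e(n).
\label{AB}
\end{align}
By Hoeffding's inequality, the population averages $\bar a,\bar b$ obey the same bounds without the expectations, up to an error $\ell/\sqrt N$. Comparing the two inhibitory conductances gives
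\begin{align}
e(n)\le E(n)+KG_{inh}\Big[&\sum_{m<n}e^{-(n-m)/\tau}\,\bar b(m)\nonumber\\
&+e^{-n/\tau}+\ell/\sqrt N\Big].
\label{INH}
\end{align}
The last term bounds the fluctuation of the reference conductance. It follows from Hoeffding's inequality on a time grid of mesh $1/N$, which suffices because $e^{t/\tau}$ times a conductance is nondecreasing.

Fix $c<\min(\beta,1/\tau)$ and put
\[
\psi(n)=e^{-cn}+\ell/\sqrt N+\max_{m\le n}e^{-c(n-m)}E(m),
\]
so that $\psi(m)\le e^{c(n-m)}\psi(n)$ for $m\le n$. Suppose $e\le2\psi$ before step $n$. Iterating (\ref{AB}) gives $\bar a,\bar b\le K\psi$ before step $n$, and (\ref{INH}) gives $e(n)\le(1+KG_{inh})\psi(n)$. For small $G_*$, induction therefore shows that $e\le2\psi$ throughout.

Now consider one neuron. For indicators $I_n$ with conditional means $\pi_n$, the process $\exp[\theta\sum I_n-(e^\theta-1)\sum\pi_n]$ is a supermartingale. For small $\theta>0$ this gives $\sum I_n\le(1+\beta)\sum\pi_n+K\ell^2$ on every interval. Applying this to (\ref{AB}) bounds $\sum a_i$, and then $\sum b_i$, by $K(\ell^2+\sum\psi)$. Each step with a discrepancy changes $\Sigma_{ij}$ by at most $K$, and so do all spikes before the interval together. Hence
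\begin{equation}
|\Sigma_{ij}(m,n)-\Sigma^0_{ij}(m,n)|\le K\Big[\ell^2+\sum_{m\le n'<n}\psi(n')\Big].
\label{DIFF}
\end{equation}
We always have $E\le KG_{max}$, and $r$ stays bounded below as $G_*\to0$. So for small $G_*$, (\ref{REF}) and (\ref{DIFF}) imply
\begin{equation}
\Sigma_{ij}(m,n)\le K\ell^4-\tfrac12Dr^2(n-m).
\label{DRIFT}
\end{equation}

It follows that $E(n)\le K/N$ after a time $K\ell^4$. Also, the total amount that clipping removes from $\ln G_{ij}$ is at most $\sup_t\Sigma_{ij}(0,t)\le K\ell^4$. The initial value of $\ln(G_{ij}/G_{max})$ exceeds $-\ell^2$ with overwhelming probability. Using (\ref{DIFF}) once more, we obtain
\begin{equation}
\left|\ln\frac{G_{ij}(t)}{G_{max}}-\Sigma^0_{ij}(0,t)\right|\le K\Big(\ell^4+\frac{t\ell}{\sqrt N}\Big).
\label{DEC}
\end{equation}
In the stated range of times the right side is $O(\ell^{-11}\sqrt t)$.

We next find the joint law of the strengths. Write the reference spike train as $r\,dt+dM_i$, and let $M_i$ be its centered count on $[0,t]$. Then
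\begin{align}
\Sigma^0_{ij}(0,t)&=-Dr^2t-Dr(M_i+M_j)+R_{ij}+O(1),\nonumber\\
R_{ij}&=\int_0^t\!\!\int_0^tU(t'-t'')\,dM_i(t')\,dM_j(t'').
\label{HOEFF}
\end{align}
Given either train, $R_{ij}$ has mean zero. It is therefore uncorrelated with every $M_k$, and with $R_{kl}$ unless $\{k,l\}=\{i,j\}$. By Parseval's identity its variance grows as $Qt$, and its covariance with $R_{ji}$ as $Q't$, where $Q'=\int\mathrm{Re}(\hat U^2)S^2d\omega/2\pi$. We have $|Q'|<Q$. Indeed $S(0)>0$, and the real and imaginary parts of $\hat U$ are both nonzero for small $\omega\ne0$, because $D>0$ and $\int tU\,dt>0$.

Define $Z_i=-M_i/\sqrt{\chi t}$, and define $X_{ij}$ and $Y_{ij}$ by
\begin{align}
X_{ij}&=\frac{\ln(G_{ij}/G_{max})+Dr^2t}{\sigma\sqrt t}\nonumber\\
&=\sqrt\rho\,(Z_i+Z_j)+\sqrt{1-2\rho}\;Y_{ij}.
\label{X}
\end{align}
A link is the event $X_{ij}>h$. Let $P_0$ be the law under which all $Z_i$ and $Y_{ij}$ are standard normal and independent, except that $Y_{ij}$ and $Y_{ji}$ are jointly normal with correlation $Q'/Q$. Consider events involving a fixed number of neurons. We call one a {\em box} if it confines each $Z_i$, and one of $X_{ij},Y_{ij}$ for each ordered pair, to an interval of length at least $1/\ell$, possibly infinite. We claim that, uniformly over boxes $B$ and for every $A$,
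\begin{equation}
P(B)=[1+o(1)]\,P_0(B)+O(N^{-A}).
\label{BOX}
\end{equation}

We use Zaitsev's theorem \cite{ZAITSEV} in the form of Eq.~(1.1) of Ref.~\cite{BERTHET}. A sum of independent centered vectors of norm at most $B_0$ can be coupled to a Gaussian vector of the same covariance so that their distance exceeds $x$ with probability at most $Ke^{-cx/B_0}$. The constants depend only on the dimension.

Divide $[0,t]$ into blocks of length $\ell^{10}$ separated by gaps of length $3\ell^2$, and split the centered vector $(M_i,\Sigma^0_{ij})$ accordingly. With overwhelming probability the gaps contribute $O(\ell^{-2}\sqrt t)$, by Hoeffding's inequality. An incomplete block contributes $O(\ell^{10})$. The full blocks are independent, so with overwhelming probability their sum is within $\ell^{12}$ of a Gaussian vector.

Since correlations decay exponentially, the covariance of that vector, divided by $t$, is within $O(\ell^{-8})$ of the nonsingular limit found above. A linear map within $O(\ell^{-8})$ of the identity removes the difference. With (\ref{DEC}), this couples $(Z,Y)$ to a sample of $P_0$ within distance $K\ell^{-2}$.

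It remains to bound the Gaussian mass near the faces of $B$. The mass outside the ball of radius $\ell$ is $O(N^{-A})$. Inside it, the density changes by a bounded factor over distances of order $1/\ell$. Layers of thickness $K\ell^{-2}$ along the faces thus carry $O(1/\ell)$ of the mass of the box, which proves (\ref{BOX}). Every moment used below is a sum of polynomially many box probabilities, so it may be computed under $P_0$.

We now count links and connected neurons. The mean number of links is $\simeq pN^2$. Two links that share one neuron have correlation $\rho$, so both are present with probability at most
\begin{equation}
\Psi\big(h\sqrt{2/(1+\rho)}\big)=p^{2/(1+\rho)+o(1)}\le p^{4/3}.
\label{WEDGE}
\end{equation}
As $N^3p^{4/3}+N^2p=o(N^4p^2)$, Chebyshev's inequality gives the first claim of (i).

Given $Z_i=z$, the mean in- or out-degree under $P_0$ is asymptotic to
\begin{equation}
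\lambda(z)=N\Psi(y(z)),\qquad y(z)=\frac{h-\sqrt\rho\,z}{\sqrt{1-\rho}} .
\end{equation}
Here $y'=-s$, with $s=\sqrt{\rho/(1-\rho)}<1$. Call an interval of length between $1/\ell$ and $2/\ell$ a {\em slab}. On a slab at $z=O(h)$, $\lambda$ is constant up to a factor $1+o(1)$.

Condition $Z_1$ and $Z_2$ on slabs at $[\zeta+o(1)]h$, where $0\le\zeta<\sqrt\rho$. Suppose that the corresponding values $\lambda_1,\lambda_2$ are bounded away from zero. The factorial moments of the in- or out-degrees then satisfy
\begin{equation}
\mathbb E\,(k_1)_m(k_2)_{m'}\simeq\lambda_1^m\lambda_2^{m'}
\label{MOM}
\end{equation}
for fixed $m,m'$. Indeed, given $Z_1$ and $Z_2$, links to different third neurons are independent, and they produce the right side. A third neuron used by two or more links contributes a factor at most $N\Psi((1+c)y)=o(\min\lambda_i)$, since the conditional correlations are less than one. A link between 1 and 2 contributes a factor $o(1)$, since $2\sqrt\rho\,\zeta<1$. For total degrees the same argument applies with $2\lambda$ in place of $\lambda$.

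For an integer $k\ge1$ define $z_k$ by $\lambda(z_k)=k$. Suppose $z_k/h\to\zeta\in(0,\sqrt\rho)$, so that $\kappa=\lim z_k/[s\,y(z_k)]$ lies in $(0,1)$. We claim that
\begin{equation}
N_k\simeq N\Psi(z_k)\,k^\kappa\,\Gamma(k-\kappa)/\Gamma(k),
\label{COUNT}
\end{equation}
and that neurons with $|Z_i-z_k|>R/h$ contribute at most $Ke^{-cR}N\Psi(z_k)$ to the mean, for fixed $R$.

Above this window, the bound follows from the Gaussian tail of $Z_i$. Below it, Markov's inequality bounds the contribution by $(KN/k)\int_{-\infty}^{z_k-R/h}\lambda\varphi\,dz$. This has the stated size, because $(\ln\lambda\varphi)'\ge sy(z)-z\ge ch$ for $z\le z_k$.

Inside the window put $z=z_k+x/[s\,y(z_k)]$. Then $\lambda\simeq ke^x$ and $\varphi\,dz\simeq\Psi(z_k)\kappa e^{-\kappa x}dx$. Passing to a subsequence, we may assume that $k$ is constant or diverges. By (\ref{MOM}), the degrees of two neurons in given slabs become independent Poisson variables in the first case, and concentrate at their means in the second. In both cases the count from the window has vanishing relative variance, since $N\Psi(z_k)\to\infty$. Letting $R\to\infty$ in its mean gives (\ref{COUNT}), because
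\[
\int\kappa e^{-\kappa x}P[\mathrm{Poisson}(ke^x)\ge k]\,dx=\frac{k^\kappa\,\Gamma(k-\kappa)}{\Gamma(k)} .
\]

This locates the typical connected neuron. Put
\[
\eta=\frac1{\sqrt{\max(\delta,1-\rho)}},\qquad
\hat\zeta=\frac{1-\eta\sqrt{1-\rho}}{\sqrt\rho}.
\]
Then $1\le\eta\le\delta^{-1/2}$ and $\hat\zeta^2\le\rho/(1+\sqrt{1-\rho})^2<\rho/2$. If $\delta>1-\rho$, take $\hat z=z_1$ and $J=[\hat z-R/h,\hat z+R/h]$; then (\ref{COUNT}) applies to $k=1,2$ with $\zeta=\hat\zeta$. If $\delta<1-\rho$, take $\hat z=0$ and $J=[-R,R]$. On this $J$ we have $\lambda=N^{1-\delta/(1-\rho)+o(1)}\to\infty$, so by (\ref{MOM}) almost all neurons have diverging in- and out-degrees.

In both cases, the numbers of neurons with at least one or at least two links of a given kind are of order
\[
\hat N=N\Psi(\hat z)=Np^{\hat\zeta^2+o(1)} .
\]
The fraction of them with $Z_i\notin J$ is arbitrarily small for large $R$. On $J$ we have $y\simeq\eta h$, and $\lambda$ is bounded away from zero. For $\delta=1$ we have $\hat\zeta^2=1-2\alpha$, which completes (i).

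To establish the small-world properties, we may now fix $R$ and consider only neurons with $Z_i$ in a slab within $J$. Two facts hold for such a neuron. First, for $\varepsilon<1/2$,
\begin{equation}
P(0<k_i<\varepsilon\lambda)\le4\varepsilon+o(1),
\label{LOW}
\end{equation}
where $k_i$ is its in-degree, out-degree or number of neighbors. The event is empty unless $\lambda>1/\varepsilon$, and then (\ref{MOM}) and Chebyshev's inequality apply. Second, given a link to or from $j$, we have $Z_j>(s\eta-\varepsilon)h$ with probability tending to one. This is because the link variable, given $Z_i$, has correlation $s$ with $Z_j$ and must exceed its mean by $y\simeq\eta h$ standard deviations.

Define the {\em core} as the set of neurons with $Z>\sqrt\rho\,h$. Its mean size is $n_c=Np^{\rho+o(1)}$. Since $s\eta>\sqrt\rho$, a neighbor of a typical neuron lies in the core. By (\ref{X}), two core neurons are linked whenever $Y>\sqrt{1-2\rho}\,h$. We call these links {\em sure}. The condition on $Y$ is independent of the $Z$'s under $P_0$ and has probability $q=p^{1-2\rho+o(1)}$.

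Condition on slabs for $i$ and $j$, and on links $i\to i'$ and $j'\to j$, with the four neurons distinct and $i',j'$ in the core. Let $d=L_0-2\ge2$, and divide the other neurons into $d-1$ nearly equal groups. Count the paths of $d$ sure links from $i'$ to $j'$ that visit the groups in order. Their mean number is of order $n_c^{d-1}q^d$. Two different paths with $m$ interior neurons in common share at most $m$ links. The relative variance is therefore
\[
o(1)+O\big(1/(n_cq)\big)+O\big(1/(n_c^{d-1}q^d)\big).
\]
It vanishes, because $n_cq=N^{1-\delta+\delta\rho+o(1)}$ and $d(1-\delta+\delta\rho)>1-\delta\rho$.

Consequently, given the two slabs, the mean number of pairs $(i',j')$ not joined by a path of length $d$ is $o(\lambda_i\lambda_j)$. If no path of length at most $L_0$ leads from $i$ to $j$, then all $k_i^{out}k_j^{in}$ pairs are of this kind. By (\ref{LOW}) and Markov's inequality, this happens with both degrees positive with probability at most $8\varepsilon+o(1)$. Since $\varepsilon$ is arbitrary, the bound (\ref{L0}) follows.

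For the clustering, write $\hat y=y(\hat z)$ and $\hat\lambda=\lambda(\hat z)$. Divide the neurons into three nearly equal groups. Count the triples $(i,j,j')$, one from each group, such that
\begin{gather*}
Z_i\in[\hat z,\hat z+1/\ell],\qquad Z_j,Z_{j'}>s\hat y,\\
Y_{ji},Y_{j'i}>\sqrt{1-s^2}\,\hat y,\qquad Y_{j'j}>\sqrt{1-2\rho}\,h .
\end{gather*}
By (\ref{X}) each triple is a triangle. Put $n_h=N\Psi(s\hat y)\ge N^{1-s^2+o(1)}$. Up to factors $N^{o(1)}$, the mean numbers of the sub-patterns on one, two and three neurons are
\[
\hat N,\quad n_h;\qquad\hat N\hat\lambda,\quad n_h^2q;\qquad\hat N\hat\lambda^2q .
\]
All of them grow as powers of $N$, since $\hat N\ge N^{1-\rho/2}$, $q\ge N^{2\rho-1+o(1)}$ and $1-s^2>1-2\rho$. The relative variance of the count is at most $o(1)$ plus a constant times the sum of their reciprocals. So there are $\hat N\hat\lambda^2qN^{o(1)}$ such triangles.

By (\ref{MOM}) with $m>2/\varepsilon$, with probability tending to one no neuron in this slab has more than $N^\varepsilon\hat\lambda$ neighbors. Since $\varepsilon$ is arbitrary, $C\ge p^{1-2\rho+o(1)}$. On the other hand, $C_{rand}$ is of order $pN^2/\hat N^2=p^{1-2\hat\zeta^2+o(1)}$. As $2\hat\zeta^2<\rho$, this proves (\ref{CLUST}).

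The last condition in (ii) says that $2\sqrt\rho\,s\eta>1$. Two neighbors with $Z>(s\eta-\varepsilon)h$ are then linked with probability tending to one, for small $\varepsilon$. A typical neuron thus has $o(\lambda^2)$ unlinked pairs of neighbors on average, and (\ref{LOW}) gives $C\to1$. For example, $\delta=1/2$ gives $L_0=4$ for every $\rho$, and $C\to1$ for $\rho>1/3$.

The scale-free law follows from (\ref{COUNT}). The equation $y(z)=h$ has the solution
\[
z_*=h\,\frac{1-\sqrt{1-\rho}}{\sqrt\rho}=\alpha sh=h\sqrt{1-2\alpha},
\]
and $0<z_*/h<\sqrt\rho$. Write $y(z_k)=h-\Delta$, so that $z_k=z_*+\Delta/s$. We use $(\ln\Psi)'(x)=-x+O(1/x)$. In the range of (iii) it gives $\Delta=o(1)$ and $h\Delta=\ln(k/Np)+o(1)$. Therefore $\kappa=\alpha$ and
\[
\Psi(z_k)\simeq\Psi(z_*)\,e^{-z_*\Delta/s}\simeq\Psi(z_*)\,(k/Np)^{-\alpha}.
\]
This proves (\ref{NK}). For the total degree, $k$ is replaced by $k/2$ in the last formula. The proof of (i)--(iii) is complete.

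The exponent does not depend on the density of links. At fixed mean degree, $\delta=1$, Eq.~(\ref{NK}) determines the whole limiting distribution of the nonzero degrees,
\begin{equation}
P(k)=\frac{\alpha\,\Gamma(k-\alpha)}{\Gamma(1-\alpha)\,k!}\sim\frac{\alpha}{\Gamma(1-\alpha)}\,k^{-\gamma}.
\end{equation}
The same law occurs in sparse exchangeable graphs \cite{CARON}, where a power law with a free exponent is part of the definition.

Finally we consider the long-time state. Under the rule above the network statistics are constant over the stated range of times, but all strengths decay. Two extensions show that the structure does not depend on this continuing decay.

First, let $x_{ij}=\ln(G_{ij}/G_{max})$ relax between spikes as $\dot x_{ij}=-x_{ij}/T$, a form suggested by the dynamics of dendritic spines \cite{LOEWENSTEIN}. Suppose $\ell^{30}\le T\le N\ell^{-30}$. {\em Then} (i)--(iii) {\em hold at any time $t\ge2T\ell$, however large, with the constant threshold}
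\begin{equation}
G_c=G_{max}\exp\big(-Dr^2T+h\sigma\sqrt{T/2}\,\big).
\end{equation}

To prove this, restart the coupling a time $2T\ell$ before the observation. The states of the neurons were allowed to be arbitrary, and earlier spikes add only bounded, exponentially decaying terms. At the restart $|x_{ij}|\le\ell^2+KT$, and this value is damped by $N^{-2}$. Apart from it and from clipping, $x_{ij}(t)$ equals
\[
e^{-t/T}\Sigma_{ij}(0,t)+\int_0^te^{-(t-t')/T}\,\Sigma_{ij}(t',t)\,\frac{dt'}T .
\]
This is an average over intervals of mean length $T(1-e^{-t/T})$. By (\ref{DRIFT}), clipping again stops, and $E\le K/N$, after a time $K\ell^4$. Averaging (\ref{DIFF}) then gives (\ref{DEC}) for the discounted sums, with $T$ in place of $t$ on the right.

In the proof of (\ref{BOX}), discount the counts $M_i$ in the same way, and freeze the discount factor on each block at a total cost $O(\ell^{10})$. Neither Hoeffding's inequality nor Zaitsev's theorem needs identically distributed terms. The mean becomes $-Dr^2T+O(1)$, and $T/2$ replaces $t$ in the covariance. Hence (\ref{BOX}) holds, and (i)--(iii) were deduced from it alone.

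Second, the functional synapses can transmit at full strength. Return to the original rule, and take $\delta=1$ and $t\le N^{1/25}$. From time $\ell^{30}$ on, replace $G_{ij}$ in (\ref{COND}) by
\[
\tilde G_{ij}=G_{max}\min(1,G_{ij}/G_c).
\]
This is a prescribed common gain with saturation, a simple stand-in for synaptic scaling \cite{TURRIGIANO}. {\em Then} (i)--(iii) {\em remain true, and the transmitted strengths are bimodal.}

To see this, truncate each $g_i$ at $N^{-2/25}$ after time $\ell^{30}$. The extra term in (\ref{DIFF}) is $o(1)$, so (\ref{BOX}) holds for the truncated system. The bound (\ref{WEDGE}) remains valid with $h-1$ in place of $h$. A given neuron therefore has more than $N^{22/25}$ inputs with $X_{ij}>h-1$ with probability $O(N^{2/3-44/25})$. Summed over all neurons and steps, this is $o(1)$. The other inputs have $\tilde G_{ij}\le1/N$ throughout the step. Thus $g_i\le KN^{-3/25}$, and with probability tending to one the truncation never acts. Every link has $\tilde G_{ij}=G_{max}$. By (\ref{BOX}) only $o(pN^2)$ other synapses have $X_{ij}>h-1/\ell$, and the rest have $\tilde G_{ij}\le G_{max}e^{-\sigma\sqrt t/\ell}$.

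None of these states is critical. They occur throughout a region of couplings that includes $G_{inh}=0$, and each neuron coincides with an independent copy in all but a vanishing fraction of the steps. By (\ref{DEC}), each log-strength behaves as a random walk with drift. Since a random walk has a $1/f^2$ spectrum, such a spectrum, reported in Ref.~\cite{SHIN}, is not by itself evidence of criticality.

Our results show that multiplicative STDP organizes the strongest synapses of a homogeneous noisy network into a small-world, scale-free structure, with $\sqrt2<\gamma<3/2$ for every neuron model satisfying (N1)--(N4). The measured values $\gamma_{out}\approx1.4$ and $\gamma_{tot}\approx1.5$ of Ref.~\cite{SHIN} agree with this interval, while $\gamma_{in}\approx1.7$ does not. The comparison is only suggestive. Our theorem is asymptotic and assumes noise, a delay and weak coupling, so it does not cover those deterministic simulations at $N=1{,}000$. The pure power law is proved for $\ln(k/Np)=o(\sqrt{\ln N})$; over wider ranges the local exponent $\kappa$ in (\ref{COUNT}) increases with $k$. We have not derived the size distribution of synaptic changes found in that work.

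In conventional Hebbian learning, the most active neurons gain the most connections. Equation~(\ref{HOEFF}) predicts the opposite when depression dominates and firing is dispersed. A neuron that happens to fire less escapes depression at all of its synapses at once, and becomes a hub for both input and output. This could be tested by comparing the degree of a neuron with its recent spike count, and $\gamma$ could be predicted from its firing rate, its spike spectrum and the STDP window through (\ref{RHO}).

\end{document}
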